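\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\curl}{\operatorname{curl}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp speed of splitting for 2D NSE]{Sharp strong speed of convergence of the splitting up method for the 2D stochastic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strong speed of convergence of the Lie-Trotter splitting scheme for the 2D stochastic Navier-Stokes equations on the torus. The diffusion coefficient is Lipschitz and grows like $\|u\|^\alpha$, $0\le\alpha\le1$, and no smallness is assumed. For $\alpha<1/2$, the scheme with $n$ steps has order $1$ in every $L^p(\Omega)$ under a mild regularity condition on the coefficients. For $1/2\le\alpha<1$, the moments of the error are at most $C\exp(-c(\ln n)^{2-2\alpha})$, and for $\alpha=1$ at most $C\exp(-c(\ln\ln n)^2)$. Examples based on the instability of a Kolmogorov flow show that these bounds are sharp up to the constants. In particular, Lipschitz noise does not guarantee any polynomial strong speed, although the order in probability is $1$.
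\end{abstract}

\maketitle

\section{Introduction}

On the torus $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, consider the equations
\begin{equation}\label{NS}
\partial_tu-\Delta u+(u\cdot\nabla)u+R(t,u)+\nabla p=G(t,u)\dot W,\qquad \nabla\cdot u=0,
\end{equation}
for $t\in[0,T]$, with $u(0)=u_0$. Here $W$ is a cylindrical Wiener process and $R$ is a Lipschitz term, such as a Coriolis force. Other viscosities and periods reduce to \eqref{NS} by scaling, since none of our assumptions limits the size of $T$ or of the data.

Bessaih, Brze\'zniak and Millet \cite{BBM} approximated \eqref{NS} by alternating, on $n$ time intervals, a deterministic Navier-Stokes equation and a stochastic Stokes equation. Their main theorem bounds the mean square error by $K(M)/n$ on a set where certain norms are at most $M$, with $K(M)$ doubly exponential in $M$. This gives the speed $1/2$ in probability, in the sense of Printems \cite{Pr}. Speeds in probability up to $1/2$ are also known for Euler schemes \cite{CP,BD}. For additive noise, speeds up to $1$ were obtained in \cite{BP}, and $3/2$ for a higher order scheme in \cite{BBCP}. We refer to \cite{BPW} for a survey. For linear SPDEs, Gy\"ongy and Krylov \cite{GK} proved that splitting has order $1$.

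Less is known on the whole probability space. For $G$ of linear growth, Bessaih and Millet \cite{BM19} bounded the mean square error of the splitting and Euler schemes by arbitrary negative powers of $\ln n$. For additive noise they obtained polynomial speeds for Euler schemes, subject to a balance between the noise and the viscosity \cite{BM19,BM22}; their bound for the splitting scheme is not polynomial. Feng and Vo \cite{FV} derived moment bounds for the Euler scheme with multiplicative noise from exponential estimates of the solution.

The aim of this paper is to find the true speed of the scheme of \cite{BBM}. Suppose that $G$ is Lipschitz and grows like $\|u\|^\alpha$ in the $H^1$ norm. Let $e^n_k$ be the error at the $k$-th grid point and $|\cdot|$ the $L^2$ norm. Theorem \ref{th-speed} states that, for every $p\geq1$,
\[
\max_k\E|e^n_k|^p\le C\begin{cases}
n^{-p},&0\le\alpha<1/2,\\
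n^{-c},&\alpha=1/2,\\
\exp\big(-c(\ln n)^{2-2\alpha}\big),&1/2<\alpha<1,\\
\exp\big(-c(\ln\ln n)^2\big),&\alpha=1 .
\end{cases}
\]
The first line uses a regularity condition which holds, for instance, if $G$ does not depend on time and $R$ is affine. Without it we obtain the order $1/2$. The first line is optimal (Remark \ref{rem-sharp}). So are the other three: by Theorem \ref{th-lower}, each of them fails with any prescribed $c>0$ for a suitable autonomous $G$ and a three-dimensional noise. In probability, the order is $1$ for all $\alpha\le1$ under the same regularity condition (Corollary \ref{cor-proba}). The paper \cite{BBM} also allows $G$ to depend on $\nabla u$. In that case we only consider convergence in probability. We obtain the speed $1/2$ under the stochastic parabolicity condition alone, removing the smallness and moment assumptions of \cite{BBM} (Proposition \ref{prop-grad}).

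The threshold $1/2$ arises as follows. A flow of amplitude $M$ can amplify errors by $e^{CM}$, and no more. For $\alpha<1$, the noise produces this amplitude with probability about $\exp(-cM^{2-2\alpha})$. Combining a stability estimate with exponential moments is a known strategy \cite{HJ,BM19}, and Hairer and Mattingly \cite{HM} used subquadratic stability exponents for additive noise. What we need here is an exponent exactly linear in $M$. Our lower bound exploits the instability found by Meshalkin and Sinai \cite{MS}, together with the energy-enstrophy argument of Fj{\o}rtoft \cite{Fj}. Slow convergence for specially constructed finite-dimensional SDEs was discovered in \cite{HHJ,JMY}; here the drift is that of the Navier-Stokes equations.

Section \ref{sec2} contains the assumptions and the scheme. Section \ref{sec3} proves a priori estimates and constructs a process close to the scheme which solves \eqref{NS} up to a residual of order $1/n$. Section \ref{sec4} proves the stability estimate, Section \ref{sec5} the upper bounds and Section \ref{sec6} the lower bounds.

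The letters $C$ and $c$ stand for positive constants which may vary. They may depend on $T$, on the order of the moment and on the constants in the assumptions and in the scheme, but not on $n\geq3$ or on $M$.

\section{Preliminaries and assumptions}\label{sec2}

\subsection{Functional setting}
Let $(H,|\cdot|)$ be the space of divergence free fields in $L^2(\mathbb T^2;\mathbb R^2)$ with mean zero, and let $P$ be the orthogonal projection onto $H$. Put $A=-\Delta$, $S(t)=e^{-tA}$, $V=D(A^{1/2})$, $\|u\|=|A^{1/2}u|$ and $B(u,v)=P(u\cdot\nabla v)$. We use the classical identities (see \cite{Te})
\begin{gather}\label{Bid}
\lb B(u,v),z\rb=-\lb B(u,z),v\rb,\qquad \lb B(u,u),Au\rb=0,\\
\curl B(u,u)=u\cdot\nabla\curl u,\label{Bcurl}
\end{gather}
and the inequalities
\begin{gather}\label{interp}
\|u\|_{L^4}^2\le C|u|\|u\|,\qquad \|u\|_{L^\infty}^2+\|\nabla u\|_{L^4}^2\le C\|u\||Au|,\\
\|u\|_{L^4}\le C\|\curl u\|_{L^{4/3}}.\label{CZ}
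\end{gather}
The last one combines the Sobolev and Calder\'on-Zygmund inequalities.

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $K$, relative to a filtration $(\mathcal F_t)$. The Hilbert-Schmidt norms of operators from $K$ to $H$ and to $V$ are also denoted by $|\cdot|$ and $\|\cdot\|$. Set $N(t,u)=B(u,u)+R(t,u)$. Omitting the time variable in the coefficients, we write \eqref{NS} as
\begin{equation}\label{SNS}
du+[Au+N(u)]\,dt=G(u)\,dW,\qquad u(0)=u_0 .
\end{equation}

\subsection{Assumptions and results on the stochastic NSEs}
For $\alpha\in[0,1]$ and $x\ge1$ put
\[
\Phi(x)=\Phi_\alpha(x)=\int_1^xs^{-\alpha}\,ds .
\]
The maps $G$ and $R$ are continuous on $[0,T]\times H$, and $u_0$ is $V$-valued and $\mathcal F_0$-measurable. Below, $L$ is a constant, and the inequalities involving $\|\cdot\|$ are required for $u,v\in V$.

\smallskip
\noindent{\bf Assumption (G$_\alpha$):} $\|G(t,u)\|\le L(1+\|u\|)^\alpha$, and
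\[
|G(t,u)-G(t,v)|\le L|u-v|,\qquad\|G(t,u)-G(t,v)\|\le L\|u-v\|.
\]
{\bf Assumption (R):} $\|R(t,0)\|\le L$, and
\[
|R(t,u)-R(t,v)|\le L|u-v|,\qquad\|R(t,u)-R(t,v)\|\le L\|u-v\|.
\]
{\bf Assumption (U$_\alpha$):} $\E\exp\big(\delta\,\Phi_\alpha(1+\|u_0\|)^2\big)<\infty$ for some $\delta>0$.

\smallskip
\noindent{\bf Assumption (S):} $R(t,\cdot)$ has an $L$-Lipschitz Fr\'echet derivative $R'(t,\cdot)$ on $H$, and $\|G(t,u)-G(s,u)\|\le L|t-s|^\theta(1+\|u\|)$ for some $\theta>0$.
\smallskip

Assumptions (G$_1$) and (R) are those of \cite{BBM} for a noise without gradient terms. Assumption (U$_\alpha$) holds for any deterministic $u_0\in V$, and it implies that $\|u_0\|$ has all moments. Assumption (S) is only used to pass from the order $1/2$ to the order $1$.

By \cite[Theorem 4.1]{BBM}, if (G$_1$) and (R) hold and $\E\|u_0\|^p<\infty$ for some $p\ge4$, then \eqref{SNS} has a unique solution with paths in $C([0,T];V)\cap L^2(0,T;D(A))$, and $\E\sup_t\|u(t)\|^p<\infty$. Existence and uniqueness extend to every $V$-valued $u_0$ by localizing on $\{\|u_0\|\le j\}$. Put
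\[
\Gamma=\Big(\int_0^T|Au(t)|^2dt\Big)^{1/2}.
\]

\begin{lemma}\label{lem-tail}
Under {\rm (G$_\alpha$), (R)} and {\rm(U$_\alpha$)}, we have $\PP(\Gamma>M)\le C\exp(-c\,\Phi(M)^2)$ for all $M\ge1$.
\end{lemma}

\begin{proof}
Let $Y(t)=1+\|u(t)\|^2+2\int_0^t|Au|^2ds$. By \eqref{Bid} and the It\^o formula, $dY\le CY\,dt+d\mathcal M$, where $\mathcal M$ is a local martingale with $d\lb\mathcal M\rb\le CY^{1+\alpha}dt$. The function $y\mapsto\Phi(\sqrt y)$ is increasing and concave, with derivative $\frac12y^{-(1+\alpha)/2}$. Applying it to $e^{C(T-t)}Y(t)$ gives
\[
\Phi\big(\sqrt{Y(T)}\big)\le C+C\,\Phi(1+\|u_0\|)+\mathcal M_1(T),
\]
where $\mathcal M_1$ is a continuous martingale with $\lb\mathcal M_1\rb_T\le C$. Both random terms on the right have Gaussian tails, and $\Gamma^2\le Y(T)$.
\end{proof}

\subsection{Description of the scheme}
Fix $\eps\in[0,1)$. Let $h=T/n$, $t_k=kh$ and $I_k=[t_k,t_{k+1})$. Starting from $u^n(0)=u_0$, the scheme of \cite{BBM} solves successively on $I_k$
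\begin{align}
&\partial_tu^n+(1-\eps)Au^n+N(u^n)=0,\label{det}\\
&dy^n+\eps Ay^n\,dt=G(y^n)\,dW,\qquad y^n(t_k)=u^n(t_{k+1}^-),\label{sto}
\end{align}
and then sets $u^n(t_{k+1})=y^n(t_{k+1}^-)$. The restriction of $u^n$ to $I_k$ is $\mathcal F_{t_k}$-measurable. The errors we consider are $e^n_k=u^n(t_k)-u(t_k)$ and
\[
E_n=\max_{k\le n}|e^n_k|,\qquad D_n=\Big(\int_0^T\big(\|u^n-u\|^2+\|y^n-u\|^2\big)dt\Big)^{1/2}.
\]
Up to a constant factor, $E_n+D_n$ is the error of \cite[Corollary 5.3]{BBM}.

\section{A priori estimates}\label{sec3}

In this section (G$_1$) and (R) hold, and $\|u_0\|$ has all moments. We set $\gamma=1$ if (S) holds; otherwise we set $\gamma=1/2$ and $R'=0$.

We write $X_n=\OO(a_n)$ if $\E|X_n|^p\le C_pa_n^p$ for every $p\geq1$. When $X_n$ depends on $t$, the constants $C_p$ must be independent of $t$. Such bounds can be multiplied, by H\"older's inequality, and integrated in $t$, by Minkowski's inequality. Integrals without limits are over $[0,T]$.

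\subsection{Estimates for the scheme}
Let
\[
\Theta=1+\|u^n\|^{1/2}|Au^n|^{1/2},\qquad \mathcal D=\int\big(|\partial_tu^n|^2+|Au^n|^2\big)dt,
\]
where $\partial_tu^n$ is taken inside the intervals $I_k$.

\begin{lemma}\label{lem-mom}
We have $\sup_t(\|u^n(t)\|+\|y^n(t)\|)+\int\Theta^4dt+\mathcal D=\OO(1)$.
\end{lemma}

\begin{proof}
By \eqref{Bid}, (R) and Gronwall's lemma, for $t\in I_k$,
\[
1+\|u^n(t)\|^2+2(1-\eps)\int_{t_k}^t|Au^n|^2ds\le e^{Ch}\big(1+\|u^n(t_k)\|^2\big).
\]
For $t\in I_k$ let $Y(t)=1+\|y^n(t)\|^2+2(1-\eps)\int_0^{t_{k+1}}|Au^n|^2ds$. This process is adapted and $Y(t_k)\le e^{Ch}Y(t_k^-)$, with $Y(0^-)=1+\|u_0\|^2$. On $I_k$ we have $dY\le CY\,dt+d\mathcal M$ with $d\lb\mathcal M\rb\le CY^2dt$. Hence, for a large $C$,
\begin{equation}\label{super}
e^{-C(t+t_{k+1})}Y(t)\le1+\|u_0\|^2+\mathcal M_1(t),\qquad t\in I_k,
\end{equation}
where $\mathcal M_1$ is a continuous local martingale with $d\lb\mathcal M_1\rb\le CY^2dt$. The Burkholder-Davis-Gundy (BDG) inequality and Gronwall's lemma give $\sup_tY=\OO(1)$. The other bounds follow, since $|N(u^n)|\le C\Theta(1+\|u^n\|)$ by \eqref{interp}.
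\end{proof}

\subsection{A continuous interpolation}
For $t\in I_k$ put $\tau=\eps(t-t_k)$ and
\[
w(t)=S(\tau)u^n(t),\qquad m(t)=\int_{t_k}^tS(\eps(t-s))G(y^n(s))\,dW(s),\qquad z=w+m .
\]
Then $y^n(t)=S(\tau)u^n(t_{k+1}^-)+m(t)$. Thus $z$ is continuous and adapted, $z(t_k)=u^n(t_k)$, and in $V'$
\begin{equation}\label{eqz}
dz+Az\,dt=\big[(1-\eps)Am-S(\tau)N(u^n)\big]dt+G(y^n)\,dW .
\end{equation}
Note also that $\|w\|_{L^\infty}+\|\nabla w\|_{L^4}\le C\Theta$.

\begin{lemma}\label{lem-z}
We have $\|m(t)\|=\OO(h^{1/2})$ and $\sup_t\|m(t)\|=\OO(1)$. Moreover, pathwise,
\begin{gather}
\int|y^n-z|^2dt\le h^2\mathcal D,\qquad\int\big(\|y^n-z\|^2+\|u^n-w\|^2\big)dt\le Ch\mathcal D,\label{yz}\\
\|N(w)-S(\tau)N(u^n)\|_{V'}\le Ch\big(\Theta^2+|Au^n|\big).\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $m$ follow from Lemma \ref{lem-mom}, using the BDG inequality for the first and the formula for $y^n$ for the second. For $t\in I_k$ we have $y^n(t)-z(t)=S(\tau)[u^n(t_{k+1}^-)-u^n(t)]$, which gives the first bound in \eqref{yz}. For the second, use $\|u^n-w\|^2\le h|Au^n|^2$ and integrate over $t\in I_k$ the identity
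\[
\|u^n(t_{k+1}^-)-u^n(t)\|^2=2\int_t^{t_{k+1}}\big\lb\partial_su^n(s),Au^n(s)-Au^n(t)\big\rb\,ds .
\]

For \eqref{comm}, fix $t$ and let $U_s=S(s)u^n(t)$. Differentiating $e^{(\tau-s)\Delta}(U_s\otimes U_s)$ in $s$ gives
\[
e^{\tau\Delta}(u^n\otimes u^n)-w\otimes w=2\sum_{j=1}^2\int_0^\tau e^{(\tau-s)\Delta}(\partial_jU_s\otimes\partial_jU_s)\,ds .
\]
The $L^2$ norm of the right side is at most $Ch\|\nabla u^n\|_{L^4}^2\le Ch\Theta^2$. Applying $P\operatorname{div}$ bounds the contribution of $B$. Finally $|R(w)-R(u^n)|\le Lh|Au^n|$ and $\|(I-S(\tau))R(u^n)\|_{V'}\le h\|R(u^n)\|$.
\end{proof}

\subsection{Estimates for the corrected process}
The terms which are linear in $m$ are only of order $h^{1/2}$, but they are conditionally centered. We remove them by setting
\begin{gather*}
f=B(w,m)+B(m,w)+R'(w)m,\\
\eta_1(t)=(1-\eps)\int_0^tS(t-s)Am(s)\,ds,\qquad\eta_2(t)=\int_0^tS(t-s)f(s)\,ds,
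\end{gather*}
$\eta=\eta_1+\eta_2$ and $v=z-\eta$. By \eqref{eqz},
\begin{equation}\label{eqv}
dv+Av\,dt=-F\,dt+G(y^n)\,dW,\qquad F=S(\tau)N(u^n)+f,\qquad v(0)=u_0 .
\end{equation}
Since $|f|\le C\Theta\|m\|$, Lemmas \ref{lem-mom} and \ref{lem-z} yield
\begin{equation}\label{fF}
\int|f|^2dt=\OO(h),\qquad\int|F|^4dt=\OO(1).
\end{equation}

\begin{lemma}\label{lem-v}
The paths of $v$ lie in $C([0,T];V)$ and $\sup_t\|v(t)\|=\OO(1)$. There is a random variable $\Xi=\OO(1)$ such that $\|v(t)-v(s)\|\le\Xi\,((t-s)/t)^{1/5}$ for all $s<t$.
\end{lemma}

\begin{proof}
Use the mild form of \eqref{eqv}. For $0<x<y$ and $\beta\in\{0,1/2\}$, the operator norm of $A^\beta(S(y)-S(x))$ is at most $Cx^{-\beta}\min(1,(y-x)/x)$. Hence $\|S(t)u_0-S(s)u_0\|\le C\|u_0\|(t-s)/t$. By \eqref{fF} and H\"older's inequality, the increment of the deterministic convolution is $\OO((t-s)^{1/4})$ in $V$. By the BDG inequality, that of the stochastic convolution is $\OO((t-s)^{1/2})$. Kolmogorov's criterion concludes the proof.
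\end{proof}

\begin{lemma}\label{lem-eta}
We have $\|\eta(t)\|=\OO(h^{1/2})$, $|\eta(t)|=\OO(h^\gamma)$ and $\max_k|\eta(t_k)|=\OO(h^{1/2})$. Under {\rm(S)}, $\max_k|\eta(t_k)|=\OO(h\sqrt{\ln n})$.
\end{lemma}

\begin{proof}
{\bf Step 1: the term $\eta_2$.} The energy inequality and \eqref{fF} give $\sup_t\|\eta_2\|=\OO(h^{1/2})$. Write $\eta_2(t_{k+1})=S(h)\eta_2(t_k)+\xi_k$, where $\xi_k=\int_{I_k}S(t_{k+1}-s)f(s)\,ds$. For $s\in I_k$, $w(s)$ is $\mathcal F_{t_k}$-measurable and $\E[m(s)\,|\,\mathcal F_{t_k}]=0$. Hence the $\xi_k$ are martingale differences, and $\sum_k|\xi_k|^2\le h\int|f|^2dt=\OO(h^2)$. Sum over $k$ the inequalities
\[
|\eta_2(t_{k+1})|^2\le|\eta_2(t_k)|^2+2\lb S(h)\eta_2(t_k),\xi_k\rb+|\xi_k|^2 .
\]
The BDG and Young inequalities then give $\max_k|\eta_2(t_k)|=\OO(h)$. Since $\int_{I_k}|f|\,ds\le(h\int|f|^2dt)^{1/2}$, we obtain $\sup_t|\eta_2(t)|=\OO(h)$.

{\bf Step 2: the term $\eta_1$ in $V$.} For $s\in I_k$ and $s\le t$, let $s^*=t\wedge t_{k+1}$. By the stochastic Fubini theorem, $\eta_1(t)=\int_0^t\kappa(t,s;A)G(y^n(s))\,dW(s)$, where
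\begin{equation}\label{kappa}
\kappa(t,s;\lambda)=e^{-\lambda(t-s^*)}\big(e^{-\eps\lambda(s^*-s)}-e^{-\lambda(s^*-s)}\big).
\end{equation}
With $\mu=\min(\lambda,1/h)$ we have
\[
0\le\kappa(t,s;\lambda)\le e\,h\mu\,e^{-\mu(t-s)}\le \frac{Ch}{t-s+h}.
\]
The BDG inequality gives $\|\eta_1(t)\|=\OO(h^{1/2})$. Together with \eqref{yz}, this shows that
\begin{equation}\label{yv}
\int\|y^n-v\|^2dt=\OO(h).
\end{equation}

{\bf Step 3: the term $\eta_1$ in $H$.} Let $Q(t)=\int_0^t|\kappa(t,s;A)G(s,y^n(s))|^2ds$. We have $\kappa^2\le Ch^2\lambda\,\mu e^{-2\mu(t-s)}$. The kernel $x\mapsto\mu e^{-2\mu x}$ has integral $1/2$ and is at most $C/(x+h)$. The second fact gives $\sup_tQ(t)=\OO(h^2\ln n)$. Using both facts in an eigenbasis of $A$, we get pathwise
\[
Q(t)\le Ch^2\Big(\|G(t,v(t))\|^2+\int_0^t\frac{\|G(s,y^n(s))-G(t,v(t))\|^2}{t-s+h}\,ds\Big).
\]
Under (S), the last integral is at most
\[
\frac Ch\int\|y^n-v\|^2ds+C\int_0^t\frac{\Xi^2((t-s)/t)^{2/5}+(t-s)^{2\theta}(1+\|v(t)\|)^2}{t-s}\,ds .
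\]
By \eqref{yv} and Lemma \ref{lem-v}, we then have $\sup_tQ(t)=\OO(h^2)$.

Let $q_n=h$ under (S) and $q_n=h\sqrt{\ln n}$ otherwise. The BDG inequality gives $|\eta_1(t)|=\OO(q_n)$. For the maximum we use a union bound (compare \cite{NV}). A continuous Hilbert space valued martingale starting at $0$ satisfies $\PP(|\mathcal M_T|\ge xy,\ \lb\mathcal M\rb_T\le x^2)\le Ce^{-cy^2}$; see \cite{Pi}. Put $Q_*=1+q_n^{-1}\sup_tQ(t)^{1/2}=\OO(1)$. Splitting according to the integer part of $Q_*$, we find
\[
\PP\Big(\max_k|\eta_1(t_k)|\ge yq_nQ_*\Big)\le\sum_{j\ge1}\min\big(Cne^{-cy^2},\PP(Q_*\ge j)\big)\le C\sqrt n\,e^{-cy^2/2}.
\]
Hence $\max_k|\eta_1(t_k)|=\OO(q_n\sqrt{\ln n})$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop-res}
The process $v$ solves
\begin{equation}\label{pert}
dv+[Av+N(v)]\,dt=r\,dt+[G(v)+g]\,dW,\qquad v(0)=u_0,
\end{equation}
where $\int(\|r\|_{V'}^2+|g|^2)\,dt=\OO(h^{2\gamma})$.
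\end{proposition}

\begin{proof}
We have $g=G(y^n)-G(v)$, so $|g|\le L(|y^n-z|+|\eta|)$. Since $v=w+m-\eta$,
\begin{align*}
r=N(v)-F={}&[N(w)-S(\tau)N(u^n)]-B(w,\eta)-B(\eta,w)\\
&+B(m-\eta,m-\eta)+[R(v)-R(w)-R'(w)m].
\end{align*}
The last bracket has norm at most $L(|\eta|+|m|^{2\gamma})$. By \eqref{Bid}, \eqref{interp} and \eqref{comm},
\[
\|r\|_{V'}\le C\big(h\Theta^2+h|Au^n|+\Theta|\eta|+\|m\|^2+\|\eta\|^2+|m|^{2\gamma}\big).
\]
Now apply Lemmas \ref{lem-mom}, \ref{lem-z} and \ref{lem-eta}, noting that $\int\Theta^2|\eta|^2\le(\int\Theta^4)^{1/2}(\int|\eta|^4)^{1/2}$.
\end{proof}

\section{A stability estimate with linear exponent}\label{sec4}

The usual energy estimate for the difference of two solutions involves the factor $\exp(C\int\|u\|^2dt)$, whose exponent is quadratic in $u$. To avoid it, we split the difference into two parts. One carries the noise and is estimated in $H$. The other carries the stretching by $u$ and is estimated through its vorticity in $L^{4/3}$.

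\begin{proposition}\label{prop-stab}
Assume {\rm (G$_1$)} and {\rm(R)}. Let $v$ be an adapted process with paths in $C([0,T];V)$ which solves \eqref{pert} for some progressively measurable $r$ and $g$. Put $e=v-u$, $\pi=\|r\|_{V'}^2+|g|^2$ and
\[
\mathcal E^2=\sup_t|e(t)|^2+\int\|e\|^2dt,\qquad\mathcal R^2=\int\pi\,dt .
\]
Then for every $p\ge4$ there is $C$ such that, for all $M\ge1$,
\[
\E\big[1_{\{\Gamma\le M\}}(\mathcal E\wedge1)^p\big]\le e^{CM}\,\E\,\mathcal R^p .
\]
\end{proposition}

\begin{proof}
Since $B(e,u)\in L^2(0,T;H)$, the linear equation
\[
\partial_t\rho+A\rho+B(u,\rho)+B(e,u)=0,\qquad\rho(0)=0,
\]
has a unique solution in $C([0,T];V)\cap L^2(0,T;D(A))$, and it is adapted. The process $Z=e-\rho$ satisfies $Z(0)=0$ and
\[
dZ+[AZ+B(u,Z)+B(e,e)+R(v)-R(u)]\,dt=r\,dt+[G(v)-G(u)+g]\,dW .
\]

{\bf Step 1: the estimate of $\rho$.} Let $\vartheta=\curl\rho$. Polarizing \eqref{Bcurl}, we obtain
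\[
\partial_t\vartheta-\Delta\vartheta+u\cdot\nabla\vartheta=\varphi:=-\rho\cdot\nabla\curl u-\curl(Z\cdot\nabla u).
\]
By H\"older's inequality, \eqref{interp} and \eqref{CZ},
\[
\|\varphi\|_{L^{4/3}}\le C\big(\|\rho\|_{L^4}+\|Z\|_{L^4}\big)|Au|+C\|Z\|\|\nabla u\|_{L^4}\le C|Au|\big(\|\vartheta\|_{L^{4/3}}+\|Z\|\big).
\]
Test the equation with the derivative of the convex function $(\vartheta^2+\delta)^{2/3}$ and let $\delta\to0$. This gives $\|\vartheta(t)\|_{L^{4/3}}\le b(t):=\int_0^t\|\varphi\|_{L^{4/3}}ds$. Therefore $\|\rho\|_{L^4}\le Cb$ and $b'\le C|Au|(b+\|Z\|)$. By Young's inequality,
\begin{equation}\label{b2}
(b^2)'\le\frac M2\|Z\|^2+C\Big(M+\frac{|Au|^2}M\Big)b^2 .
\end{equation}

{\bf Step 2: the estimate of $Z$.} Define
\[
X(t)=b(t)^2+M|Z(t)|^2+M\int_0^t\|Z\|^2ds,
\]
so that $|e|^2\le CX$. Let
\[
\tau_M=T\wedge\inf\Big\{t:\ X(t)\ge1\text{ or }\int_0^t|Au|^2ds>M^2\Big\}.
\]
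By \eqref{Bid}, $\lb B(u,Z),Z\rb=0$ and $\lb B(e,e),Z\rb=-\lb B(e,Z),\rho\rb$. For $t\le\tau_M$ we have $b\le1$ and $|Z|\le1$, so
\[
|\lb B(e,e),Z\rb|\le C\big(|Z|^{1/2}\|Z\|^{1/2}+b\big)\,b\,\|Z\|\le\tfrac18\|Z\|^2+CX .
\]
The It\^o formula gives
\[
d|Z|^2\le\big[-\tfrac32\|Z\|^2+C(X+\pi)\big]dt+2\big\lb Z,[G(v)-G(u)+g]\,dW\big\rb .
\]
Combining this with \eqref{b2}, we get on $[0,\tau_M]$
\begin{gather*}
dX\le C\Big(M+\frac{|Au|^2}M\Big)X\,dt+CM\pi\,dt+d\mathcal M,\\
d\lb\mathcal M\rb\le CMX(X+\pi)\,dt .
\end{gather*}

{\bf Step 3: conclusion.} Let $q=p/2$ and
\[
Y(t)=X(t)\exp\Big(-\Lambda\int_0^t\big(M+M^{-1}|Au|^2\big)ds\Big),
\]
where $\Lambda$ is a large constant. With $C_q$ independent of $\Lambda$ and $M$, the It\^o formula gives, for $t\le\tau_M$,
\[
Y(t)^q+(\Lambda-C_q)M\int_0^tY^qds\le C_qM\int_0^tY^{q-1}\pi\,ds+\mathcal M_1(t),
\]
where $d\lb\mathcal M_1\rb\le C_qMY^q(Y^q+Y^{q-1}\pi)\,dt$. Let $Y_*=\sup_{t\le\tau_M}Y\le1$. By the BDG and Young inequalities,
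\[
\E\sup_{t\le\tau_M}|\mathcal M_1|\le\tfrac14\E Y_*^q+C_qM\,\E\int_0^{\tau_M}(Y^q+Y^{q-1}\pi)\,ds .
\]
For $\Lambda$ large we deduce $\E Y_*^q\le CM\,\E[Y_*^{q-1}\mathcal R^2]$, and hence $\E Y_*^q\le CM^q\,\E\mathcal R^{p}$. On $[0,\tau_M]$ we have $X\le e^{\Lambda(T+1)M}Y$, so
\[
\E\sup_{t\le\tau_M}X^q\le e^{CM}\E\mathcal R^p .
\]

On $\{\Gamma\le M\}$ we have $\sup_{t\le\tau_M}X=1\wedge\sup_{t\le T}X$. Moreover, since $|\lb B(e,u),\rho\rb|\le C|e||Au|\|\rho\|$, the energy inequality for $\rho$ gives $\int\|\rho\|^2dt\le CM^2\sup_t|e|^2$ on this set. There, $\mathcal E^2\le CM^2\sup_{t\le T}X$, and the result follows.
\end{proof}

\section{Speed of convergence of the scheme}\label{sec5}

We first prove a localized estimate. Its constant is simply exponential in $M$.

\begin{proposition}\label{prop-loc}
Under the assumptions of Section \ref{sec3}, let $v$ be given by \eqref{eqv} and let $\mathcal E$ be as in Proposition \ref{prop-stab}. Then for all $p\ge1$ and $M\ge1$,
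\begin{equation}\label{loc}
\E\big[1_{\{\Gamma\le M\}}\mathcal E^p\big]\le e^{CM}n^{-\gamma p}.
\end{equation}
Furthermore $\mathcal E=\OO(1)$, and
\begin{equation}\label{reduce}
|e^n_k|\le\mathcal E+|\eta(t_k)|,\qquad E_n+D_n\le C\mathcal E+\OO(h^{1/2}).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $p\ge4$. Lemma \ref{lem-v} and the moment bounds on $u$ give $\mathcal E=\OO(1)$. By the Cauchy-Schwarz inequality, the left side of \eqref{loc} is at most
\[
\E\big[1_{\{\Gamma\le M\}}(\mathcal E\wedge1)^p\big]+\big(\E\,\mathcal E^{2p}\big)^{1/2}\Big(\E\big[1_{\{\Gamma\le M\}}(\mathcal E\wedge1)^{2p}\big]\Big)^{1/2}.
\]
Propositions \ref{prop-res} and \ref{prop-stab} now give \eqref{loc}. Finally $z-u=e+\eta$, $u^n(t_k)=z(t_k)$ and $u^n-z=(u^n-w)-m$. So \eqref{reduce} follows from Lemmas \ref{lem-z} and \ref{lem-eta}.
\end{proof}

\begin{theorem}\label{th-speed}
Let $\eps\in[0,1)$ and $p\ge1$. Assume {\rm(G$_\alpha$), (R)} and {\rm(U$_\alpha$)}.

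{\rm(i)} If $\alpha<1/2$, then $\E(E_n+D_n)^p\le Cn^{-p/2}$. If in addition {\rm(S)} holds, then
\[
\max_{k\le n}\E|e^n_k|^p\le\frac C{n^p},\qquad\E\max_{k\le n}|e^n_k|^p\le C\Big(\frac{\sqrt{\ln n}}n\Big)^p .
\]

{\rm(ii)} If $1/2\le\alpha\le1$, then $\E(E_n+D_n)^p\le C\exp\big(-c\,\Phi_\alpha(\ln n)^2\big)$.
\end{theorem}

\begin{proof}
(i) Split $\Omega$ according to the integer part of $\Gamma$. By \eqref{loc} with exponent $2p$, the Cauchy-Schwarz inequality and Lemma \ref{lem-tail},
\[
\E\,\mathcal E^p\le Cn^{-\gamma p}\sum_{M\ge1}e^{CM}\exp\big(-c\,\Phi(M)^2\big).
\]
The series converges because $2-2\alpha>1$. Thus $\mathcal E=\OO(h^\gamma)$, and we conclude by \eqref{reduce} and Lemma \ref{lem-eta}.

(ii) In the same way,
\[
\E\,\mathcal E^p\le e^{CM}n^{-p/2}+C\exp\big(-c\,\Phi(M)^2\big).
\]
For $n$ large, take $M=\delta\ln n$ with $\delta$ so small that the first term is at most $n^{-p/4}$. Since $\Phi(\delta\ln n)\ge c\,\Phi(\ln n)$ and $\Phi(\ln n)^2\le4\ln n$, the claim follows from \eqref{reduce}.
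\end{proof}

A sequence $(X_n)$ is \emph{bounded in probability} if $\sup_n\PP(|X_n|>x)\to0$ as $x\to\infty$.

\begin{corollary}\label{cor-proba}
Let $\eps\in[0,1)$, assume {\rm(G$_1$)} and {\rm(R)}, and let $u_0\in V$ a.s. Then $\sqrt n(E_n+D_n)$ is bounded in probability. Under {\rm(S)}, so are $nE_n/\sqrt{\ln n}$ and $n|e^n_{k_n}|$, for any deterministic sequence $k_n\le n$.
\end{corollary}

\begin{proof}
Localizing on $\{\|u_0\|\le j\}$, we may assume that $\|u_0\|$ is bounded. Since $\Gamma<\infty$ a.s., \eqref{loc} shows that $n^\gamma\mathcal E$ is bounded in probability. Use \eqref{reduce} and Lemma \ref{lem-eta}.
\end{proof}

\begin{remark}\label{rem-sharp}
The bounds in Theorem \ref{th-speed}\,{\rm(i)} are optimal. Take $R=0$, $u_0=0$, $K=\mathbb R$ and $G=\lambda^{-1/2}\phi$, where $\phi$ is a shear flow with $|\phi|=1$ and $A\phi=\lambda\phi$. The nonlinear term vanishes, and $e^n_k=\lambda^{-1/2}\phi\int_0^{t_k}\kappa(t_k,s;\lambda)\,dW(s)$ with $\kappa$ as in \eqref{kappa}. For $\lambda=1$ this gives $\E|e^n_n|^2\ge ch^2$. Also $\E D_n^2\ge ch$, because $u^n$ is $\mathcal F_{t_k}$-measurable on $I_k$. For $\lambda$ comparable to $1/h$, the variables $e^n_{k+1}-e^{-\lambda h}e^n_k$ are independent Gaussians of variance comparable to $h^2$. Then $\E E_n\ge ch\sqrt{\ln n}$, so no bound which is uniform over $\|G\|\le1$ can omit the logarithm.
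\end{remark}

We now allow gradient terms in $G$, as in \cite{BBM}. Let $\eps\in(0,1)$, let $G$ be continuous on $[0,T]\times V$, and suppose that for some $\ell<2$
\begin{equation}\label{Ggrad}
\begin{aligned}
|G(t,u)-G(t,v)|^2&\le L|u-v|^2+\eps\ell\|u-v\|^2,\\
\|G(t,u)-G(t,v)\|^2&\le L\|u-v\|^2+\eps\ell|A(u-v)|^2,\\
\|G(t,u)\|^2&\le L(1+\|u\|^2)+\eps\ell|Au|^2 .
\end{aligned}
\end{equation}
The last two inequalities are required on $D(A)$. The condition $\ell<2$ is the stochastic parabolicity condition for \eqref{sto}. Under it, \eqref{sto} is well posed in $V$ by \cite{KR}, and \eqref{SNS} has a unique solution in $C([0,T];H)\cap L^2(0,T;V)$ by \cite[Theorem 2.3]{BBM}.

\begin{proposition}\label{prop-grad}
Assume \eqref{Ggrad} and {\rm(R)}, and let $u_0\in V$ a.s. Then $\sqrt n(E_n+D_n)$ is bounded in probability.
\end{proposition}

\begin{proof}
Again let $\|u_0\|$ be bounded. Inequality \eqref{super} remains valid for some continuous local martingale $\mathcal M_1$ if we add $\eps(2-\ell)\int_0^t|Ay^n|^2ds$ to $Y(t)$. Its right side is a nonnegative supermartingale. Hence the quantity in Lemma \ref{lem-mom} and $\sup_t\|m\|$ are bounded in probability, and
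\[
\E\int\|m\|^2dt\le h\,\E\int\|G(y^n)\|^2dt\le Ch .
\]
By \eqref{eqz}, $z$ solves \eqref{pert} with
\[
r=(1-\eps)Am+N(z)-S(\tau)N(u^n),\qquad g=G(y^n)-G(z).
\]
Here $|g|\le C\|y^n-z\|$ and $\|(1-\eps)Am+N(z)-N(w)\|_{V'}\le C(1+\|w\|+\|m\|)\|m\|$. The pathwise bounds \eqref{yz} and \eqref{comm} still hold. So $n\int\pi\,dt$ is bounded in probability, where $\pi=\|r\|^2_{V'}+|g|^2$.

Let $e=z-u$. Since $\eps\ell<2$ and $|\lb B(e,u),e\rb|\le C|e|\|e\|\|u\|$, the It\^o formula gives
\[
d|e|^2+c\|e\|^2dt\le C(1+\|u\|^2)|e|^2dt+C\pi\,dt+d\mathcal M .
\]
Therefore the process
\[
X(t)=\Big(|e(t)|^2+c\int_0^t\|e\|^2ds\Big)\exp\Big(-C\int_0^t(1+\|u\|^2)\,ds\Big)
\]
is at most $C\int_0^t\pi\,ds$ plus a local martingale. Stopping when $C\int_0^t\pi\,ds$ reaches $y$, we get
\[
\PP\big(\sup_tX>x\big)\le \frac yx+\PP\Big(C\int\pi\,dt\ge y\Big).
\]
Thus $n\sup_tX$ is bounded in probability. We conclude using $\int\|u\|^2dt<\infty$, \eqref{yz} and the bound on $m$.
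\end{proof}

\section{Lower bounds for the speed of convergence}\label{sec6}

We now show that Theorem \ref{th-speed}\,(ii) is sharp. In our example the exact solution is a Kolmogorov flow with random amplitude and phase. The first step of the scheme creates a perturbation of size $h^{3/2}$. If the noise then raises the amplitude to a large multiple of $\ln n$, the perturbation grows to size one. The notation of this section is independent of Sections \ref{sec3} and \ref{sec4}.

\subsection{Instability of a Kolmogorov flow}
Write $\curl u=\sum_k\omega_ke^{ik\cdot x}$. We consider fields whose spectrum lies in $2\mathbb Z\times3\mathbb Z$; this class is invariant under the Navier-Stokes flow. Put
\[
a=\omega_{(0,3)},\qquad r=|a|,\qquad b_j=(\bar a/r)^j\,\omega_{(2,3j)},\qquad J=\operatorname{Re}\big[\bar b_0(b_{-1}-b_1)\big],
\]
and
\[
\mathcal C=\sum_{k\ne0}\Big(1-\frac9{|k|^2}\Big)|\omega_k|^2=\frac{\|u\|^2-9|u|^2}{4\pi^2}.
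\]
The only modes of this lattice with a negative weight in $\mathcal C$ are $\pm(2,0)$, and the only ones with weight zero are $\pm(0,3)$. Hence
\begin{equation}\label{cone}
\sum_{|k|>3}\Big(1-\frac9{|k|^2}\Big)|\omega_k|^2=\mathcal C+\frac52|b_0|^2,
\end{equation}
and all the weights on the left are at least $4/13$.

\begin{lemma}\label{lem-inst}
Let $u$ be a solution of $\partial_tu+\nu Au+B(u,u)=0$, $0<\nu\le1$, with spectrum in $2\mathbb Z\times3\mathbb Z$. Then $\mathcal C'\le-18\nu\,\mathcal C$. There is an absolute constant $C_0\ge9$ such that, whenever $\mathcal C\le0$, $|b_0|\le1$ and $r\ge1/2$,
\begin{gather}
-C_0r\le r'\le C_0,\qquad|b_0'|\le C_0r|b_0|,\label{rb}\\
|J|\le C_0|b_0|^2,\qquad J'\ge\big(\tfrac23r-C_0\big)|b_0|^2 .\label{J}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Bid}, the nonlinear term does not contribute to $\mathcal C'$. Hence
\[
\mathcal C'=-2\nu\sum_k(|k|^2-9)|\omega_k|^2=-18\nu\,\mathcal C-2\nu\sum_k\frac{(|k|^2-9)^2}{|k|^2}|\omega_k|^2 .
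\]

In the rest of the proof, $O(\cdot)$ involves absolute constants. The vorticity equation reads
\[
\omega_k'=-\nu|k|^2\omega_k-\sum_{j+l=k}\frac{j_1l_2-j_2l_1}{|j|^2}\,\omega_j\omega_l .
\]
When $\mathcal C\le0$, \eqref{cone} gives $\sum_{k\ne\pm(0,3)}|\omega_k|^2=O(|b_0|^2)$. Since $|j_1l_2-j_2l_1|\le|j||k|$, the terms which do not contain $a$ or $\bar a$ add up to $O(|k||b_0|^2)$. Therefore $a'=-9\nu a+O(|b_0|^2)$, and the phase of $a$ has derivative $O(|b_0|^2)$. For $|j|\le1$ we find
\[
b_j'=-\nu(4+9j^2)b_j+\tfrac23r\big(\rho_{j-1}b_{j-1}-\rho_{j+1}b_{j+1}\big)+O(|b_0|^2),
\]
where $\rho_j=1-9/(4+9j^2)$. Thus $\rho_0=-5/4$, $\rho_{\pm1}=4/13$ and $\rho_{\pm2}=31/40$. This proves \eqref{rb} and the first part of \eqref{J}. It also gives
\[
J'=\tfrac23r\Big(\tfrac4{13}|b_{-1}-b_1|^2+\tfrac52|b_0|^2+\rho_2\operatorname{Re}\big[\bar b_0(b_2+b_{-2})\big]\Big)+O(|b_0|^2).
\]
By \eqref{cone}, $2\rho_2(|b_2|^2+|b_{-2}|^2)\le\frac52|b_0|^2$. Hence $\rho_2|b_2+b_{-2}|\le\frac{\sqrt{31}}4|b_0|\le\frac32|b_0|$, which completes the proof.
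\end{proof}

\subsection{A slowly converging example}

\begin{theorem}\label{th-lower}
Let $\alpha\in[1/2,1]$, $T>0$ and $\delta>0$. Take $R=0$, $K=\mathbb R^3$ and $\curl u_0=2\cos3x_2$. There is a time-independent $G$ satisfying {\rm(G$_\alpha$)} such that, for every $\eps\in[0,1)$ and all large $n$,
\[
\max_{k\le n}\PP\big(|e^n_k|\ge1\big)\ge\exp\big(-\delta\,\Phi_\alpha(\ln n)^2\big).
\]
In particular, for $\alpha>1/2$ no moment of the error decays polynomially in $n$, and for $\alpha=1/2$ the polynomial speed can be arbitrarily small.
\end{theorem}

\begin{proof}
For $\zeta\in\mathbb C$, let $\phi(\zeta)\in H$ be the field with vorticity $2\operatorname{Re}(\zeta e^{3ix_2})$. Let $\psi\in H$ have vorticity $2\cos2x_1$. Choose smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ such that $\chi_1=1$ on $[0,3]$, $\chi_1=0$ on $[4,\infty)$, $\chi_2=0$ on $[0,2]$ and $\chi_2=1$ on $[3,\infty)$. Define
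\[
G(u)\,dW=\sigma_0\chi_1(r)\phi(ia)\,dW_1+\sigma\chi_2(r)r^{\alpha-1}\phi(a)\,dW_2+(1-r)^+\psi\,dW_3 .
\]
This is a Lipschitz function of $a$ with finite-dimensional range and growth $r^\alpha$, so (G$_\alpha$) holds. We will choose first $\sigma=\sigma(T,\delta,\alpha)$ and then $\sigma_0=\sigma_0(\sigma,T)$, with $\sigma_0^2/2\ge C_0+9$. Throughout, $n$ is large.

{\bf Step 1: the exact solution.} Along $dy+\nu Ay\,dt=G(y)\,dW$ with $0\le\nu\le1$, the It\^o formula gives
\begin{equation}\label{dr}
\begin{aligned}
dr&=\big(\tfrac12\sigma_0^2\chi_1(r)^2-9\nu\big)r\,dt+\sigma\chi_2(r)r^\alpha dW_2,\\
d\arg a&=\sigma_0\chi_1(r)\,dW_1 .
\end{aligned}
\end{equation}
While $r<2$, the process $r$ has no martingale part and increases. Hence
\begin{equation}\label{rlow}
r(t)\ge\min\big(2,\ r(s)e^{C_0(t-s)}\big),\qquad t\ge s .
\end{equation}
Take $\nu=1$ and $y(0)=u_0=\phi(1)$. Then $r\ge1$, so $y=\phi(a)$ at all times and $B(y,y)=0$. By uniqueness $y=u$. In particular $b_0(u(t))=0$ for all $t$.

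{\bf Step 2: the scheme.} Concatenate the steps into one continuous path $U$ on $[0,2T]$:
\[
U(2t_k+s)=u^n(t_k+s),\qquad U(2t_k+h+s)=y^n(t_k+s),\qquad0\le s<h .
\]
Its spectrum lies in $2\mathbb Z\times3\mathbb Z$. From now on $r,b_0,J,\mathcal C$ are evaluated at $U(s)$. Let $\Sigma\subset[0,2T]$ be the union of the stochastic steps.

During the first stochastic step,
\[
r(h+t)=\exp\big(-9(1-\eps)h+(\sigma_0^2/2-9\eps)t\big).
\]
So $(1-r)^+\le9h$, and $(1-r)^+\ge ch$ for $t\le ch$. Thus $U(2h)$ contains only the modes $\pm(0,3)$ and $\pm(2,0)$, and
\[
b_0(2h)=\int_0^he^{-4\eps(h-t)}(1-r(h+t))^+\,dW_3(t)
\]
is a centered Gaussian variable with variance comparable to $h^3$. Moreover $\mathcal C(2h)=-\frac52|b_0(2h)|^2$ and $e^{C_0h}\le r(2h)\le2$.

Let $s_*=2T\wedge\inf\{s\ge2h:|b_0(s)|\ge1\}$. We claim that on $[2h,s_*]$
\begin{equation}\label{inv}
r\ge1,\qquad\mathcal C\le e^{-18T}\mathcal C(2h)\le0 .
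\end{equation}
Suppose that $r\ge e^{C_0h}$ and $\mathcal C\le0$ at time $2t_k$. By Lemma \ref{lem-inst}, $r\ge1$ and $\mathcal C'\le-18(1-\eps)\mathcal C$ during the next deterministic step. By \eqref{rlow}, $r\ge1$ during the following stochastic step, and $r\ge e^{C_0h}$ at its end. In that step the coefficient of $dW_3$ vanishes. So all modes other than $\pm(0,3)$ follow the heat flow, and $\mathcal C'\le-18\eps\,\mathcal C$. Induction on $k$ proves \eqref{inv}. By \eqref{cone} it follows that
\begin{equation}\label{blow}
|b_0(s)|^2\ge e^{-18T}|b_0(2h)|^2,\qquad2h\le s\le s_* .
\end{equation}

{\bf Step 3: raising the amplitude.} Put
\[
r_n=\frac{120\,C_0}T\ln n,\qquad\Lambda=\frac{10\,e^{2C_0T}}T\,\Phi(r_n).
\]
Let $\QQ$ be the probability, given by Girsanov's theorem, under which $(W_1,\widetilde W_2,W_3)$ is a Brownian motion, where $\widetilde W_2(t)=W_2(t)-\Lambda t/\sigma$. Let $\mathcal M(s)$ be the integral of $\sigma\chi_2(r)\,d\widetilde W_2$ over the stochastic steps up to time $s$, and let $\mathcal M_1(s)=\int_0^se^{C_0s'}d\mathcal M(s')$. By Doob's inequality and Step 2, there is $C_1=C_1(\sigma,T)$ such that the event
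\[
\mathcal A=\Big\{\sup_s\big(|\mathcal M|+|\mathcal M_1|\big)\le C_1,\ \ \widetilde W_2(T)\le3\sqrt T,\ \ h^2\le|b_0(2h)|\le h\Big\}
\]
has $\QQ(\mathcal A)\ge1/2$. Since $d\PP/d\QQ=\exp\big(-\Lambda\widetilde W_2(T)/\sigma-\Lambda^2T/(2\sigma^2)\big)$, we get
\begin{equation}\label{PA}
\PP(\mathcal A)\ge c\exp(-\Lambda^2T/\sigma^2).
\end{equation}

Write $\Phi$ for $\Phi(r(s))$. On $[2h,s_*]$ we have $\Phi\geq0$ and $r^{1-\alpha}\le1+\Phi$. On deterministic steps, \eqref{rb} gives $-C_0(1+\Phi)\le\Phi'\le C_0$. On stochastic steps, \eqref{dr} gives
\[
d\Phi=\big(D-9\eps r^{1-\alpha}-\tfrac\alpha2\sigma^2\chi_2^2r^{\alpha-1}\big)ds+d\mathcal M,\qquad D=\tfrac12\sigma_0^2\chi_1^2r^{1-\alpha}+\Lambda\chi_2 .
\]
For large $n$ we have $\sigma_0^2/2\le D\le2\Lambda$, and $D\ge\Lambda$ when $r\ge3$. We integrate $d(e^{C_0s}\Phi)$ for a lower bound and $d\Phi$ for an upper bound. On $\mathcal A$ and for $2h\le s\le s_*$, this yields
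\begin{equation}\label{Phi}
e^{-2C_0T}\int_{\Sigma\cap[2h,s]}D\,ds'-C_2\le\Phi(r(s))\le2\Lambda T+C_2,
\end{equation}
where $C_2$ depends only on $\sigma$ and $T$.

Each of the sets $\Sigma\cap[2h,T/2]$ and $\Sigma\cap[T/2,T]$ has measure at least $T/5$. Choose $\sigma_0$ so large that $e^{-2C_0T}\sigma_0^2T/10-C_2\ge2$. As $\Phi(3)\le2$, \eqref{Phi} gives $r\ge3$, and hence $D\ge\Lambda$, for $T/2\le s\le s_*$. A second use of \eqref{Phi} gives $\Phi(r(s))\ge2\Phi(r_n)-C_2\ge\Phi(r_n)$ for $T\le s\le s_*$. Thus, on $\mathcal A$,
\begin{equation}\label{rlarge}
r\ge r_n\ \text{ for }T\le s\le s_*,\qquad r\le(\ln n)^C\ \text{ for }2h\le s\le s_* .
\end{equation}

{\bf Step 4: growth of the perturbation.} We show that $|b_0(s_*)|=1$ on $\mathcal A$. Otherwise $s_*=2T$, and \eqref{inv}, \eqref{blow} and \eqref{rlarge} apply on $[T,2T]$. Put
\[
\beta=\frac{r_n}{4C_0}=\frac{30\ln n}T,\qquad\delta_n=C_0e^{-18T}h^4 .
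\]
On deterministic steps, \eqref{J} and \eqref{blow} give
\[
J'\ge\tfrac12r_n|b_0|^2\ge\beta(|J|+\delta_n).
\]
On stochastic steps the phase of $a$ is constant, because $r\ge4$, and so $J'=-17\eps J$. Let $\widehat J(s)=J(s)\exp(17\eps\,|\Sigma\cap[0,s]|)$. It is constant on stochastic steps and satisfies $\widehat J'\ge\beta(|\widehat J|+\delta_n)$ on deterministic ones. Therefore
\[
\operatorname{sgn}(\widehat J)\,\ln\big(1+|\widehat J|/\delta_n\big)
\]
increases over $[T,2T]$ by at least $\beta T/3=10\ln n$. On the other hand $|\widehat J|\le C_0e^{17T}$ by \eqref{J}. So the increase is at most $2\ln(1+e^{35T}h^{-4})\le9\ln n$, a contradiction.

{\bf Step 5: conclusion.} By \eqref{rb} and \eqref{rlarge}, on $\mathcal A$ we have $|b_0'|\le\frac12\ell_n|b_0|$ on $[2h,s_*]$, with $\ell_n=(\ln n)^C$. Since $|b_0(2h)|\le h$ and $|b_0(s_*)|=1$, it follows that $s_*-1/\ell_n>2h$ and that $|b_0|\ge1/2$ on $[s_*-1/\ell_n,s_*]$. This interval contains at least $n/(4T\ell_n)$ of the points $2t_k$. At each of them $U(2t_k)=u^n(t_k)$, so Step 1 gives $|e^n_k|\ge\pi\sqrt2\,|b_0(2t_k)|\ge1$. Averaging over $k$ and using \eqref{PA}, we obtain
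\[
\max_{k\le n}\PP\big(|e^n_k|\ge1\big)\ge c\,(\ln n)^{-C}\exp(-\Lambda^2T/\sigma^2).
\]
For large $n$ we have $\Lambda^2T\le C_3\Phi(\ln n)^2$, where $C_3$ depends only on $T$ and $\alpha$. Take $\sigma^2=2C_3/\delta$. Since $\ln\ln n=o(\Phi(\ln n)^2)$, the theorem follows.
\end{proof}

\begin{remark}
The same lower bound holds for the weak error, maximized over the grid points. It suffices to test with a smooth nonnegative function of $b_0$ which vanishes at $0$ and equals $1$ for $|b_0|\ge1/2$. Theorem \ref{th-lower} concerns the splitting scheme and the worst case in the class {\rm(G$_\alpha$)}. It does not exclude faster convergence for a particular $G$ or for another scheme.
\end{remark}

\end{document}
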